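\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\p}{\overline{p}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{The largest fragment of a homogeneous fragmentation process:\\
a proof without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Kyprianou, Lane and M\"orters
that, from any initial configuration, the largest fragment of a conservative
homogeneous fragmentation has size
\[
e^{-t\Phi'(\p)}\,t^{-\frac{3}{2(1+\p)}+o(1)}
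\]
in probability. Here $\Phi$ is the L\'evy exponent and $\Phi(\p)=(1+\p)\Phi'(\p)$.
Both bounds come from one weighted count of fragments, whose mean is computed
exactly by cyclic exchangeability. No barrier, ballot estimate or theorem on
branching random walks is used.
\end{abstract}

\section{Introduction}

A logarithmic correction with coefficient $3/2$ is the best known signature of
the extremes of logarithmically correlated fields. It was found for branching
Brownian motion by Bramson~\cite{Bra}, and for branching random walks by
Addario-Berry and Reed~\cite{ABR} and by Hu and Shi~\cite{HS}. Kyprianou, Lane
and M\"orters~\cite{KLM} established it for homogeneous fragmentation processes,
in which an interval breaks into pieces that go on breaking independently, at a
rate that may be infinite and does not depend on their size. If $\I^x(t)$ is the
piece containing $x$ at time $t$, their theorem says that
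\[
\max_{x\in(0,1)}|\I^x(t)|=e^{-t\Phi'(\p)}\,t^{-\frac32(\log\Phi)'(\p)+o(1)}
\qquad\text{in probability.}
\]

The short proofs of such results, due to A\"id\'ekon and Shi~\cite{AS},
Roberts~\cite{Rob} and Mallein~\cite{Mal}, count particles that stay on one side
of a carefully chosen barrier. For random walks this takes upper and lower ballot
estimates, which rest on persistence bounds and on a local limit theorem for
conditioned walks, and then a second moment calculation that applies these
estimates again at each branching time. The proof in~\cite{KLM} follows~\cite{AS}.
It must also carry the estimates over to L\'evy processes, sum over a dense set of
branching times, and invoke a theorem on the growth of the number of large
fragments. Alternatively one can discretise time, as Dadoun~\cite{Dad} does to
obtain finer asymptotics, but this relies on branching random walk results such
as~\cite{Aid}, which already contain the correction.

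The purpose of this paper is to prove the theorem of~\cite{KLM} in full, lattice
cases and arbitrary initial configurations included, with none of these tools. In
place of a barrier we divide the weight of each fragment by the exponential
functional of its ancestral path. The mean of the resulting sum is explicit. The
sum controls the logarithmic derivative of a single increasing process, which
gives one half of the theorem. Its second moment is at most a constant times its
mean, which leads to the other half. Besides the basic properties of the model, the
only result we quote is the Berry--Esseen inequality.

Several ingredients have a history. The identity for exponential functionals in
Proposition~\ref{cyclic} is not new. It goes back to Donati-Martin, Matsumoto and
Yor~\cite{DMY} for Brownian motion, and the approach through cyclic
exchangeability is that of Chaumont, Hobson and Yor~\cite{CHY}. Cyclic shifts were
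applied to minima of branching random walks, in combination with barriers, by
McDiarmid~\cite{McD} and in~\cite{ABR}. Weighted second moments on trees are
familiar from Lyons~\cite{Lyo}, and exponential sums along ancestral lines are
studied by A\"id\'ekon, Hu and Shi~\cite{AHS}. Lemma~\ref{amp} is a form of the
classical embedded Galton--Watson argument; see~\cite{Big,McD}. Our contribution
is to use the exponential functional as the weight for both bounds, together with
the logarithmic derivative argument of Section~\ref{sec:lower}. We do not recover
the almost sure one-sided bound that~\cite{KLM} obtain on the way to their theorem,
nor the tightness proved for branching random walks in~\cite{ABR,Mal}.

\section{Preliminaries and Main Result}\label{sec:prelim}

We adopt the setting of~\cite{KLM}, and refer to~\cite{Bas,Ber} for the
construction of the process and the basic facts recalled before
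Theorem~\ref{main}. Let $\mathcal U$ be the set of non-empty open subsets of
$(0,1)$. The interval components $u_1,u_2,\dots$ of $u\in\mathcal U$ are its
\emph{fragments}, and $|\cdot|$ denotes Lebesgue measure.

\begin{definition}
A \emph{conservative homogeneous interval fragmentation} is a Markov process
$(U(t):t\ge0)$ in $\mathcal U$ that is continuous in probability, decreases for
inclusion, has constant Lebesgue measure, and has the \emph{fragmentation
property}: given the history $\mathcal F_s$ up to time $s$, the fragments of
$U(s)$ evolve independently, each as an affine image of the process started from
$(0,1)$.
\end{definition}

We write $\PP_u$ for the law of the process started from $u$, and
$\PP=\PP_{(0,1)}$. We take a right-continuous version and exclude the trivial
process, which never splits. For $x\in U(t)$ let $\I^x(t)$ be the fragment
containing $x$ and put $\xi^x_t=-\log|\I^x(t)|$. For $x\notin U(t)$ put
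$\xi^x_t=\infty$. The symbol $\sum_{[x]_t}$ denotes a sum over the fragments of
$U(t)$, with one point $x$ chosen in each, and $\sum_{[x]_t:J}$ is its restriction
to the fragments inside $J$. The path $(\xi^x_s:s\le t)$ does not depend on the
point chosen.

If $\upsilon$ is an independent uniform point of $(0,1)$, then under $\PP$ the
process $\xi=\xi^\upsilon$ is a subordinator. Its Laplace exponent
$\Phi(p)=-\log\E e^{-p\xi_1}$ is positive and smooth on $(0,\infty)$, with
$\Phi''<0$ there. The equation $\Phi(p)=(1+p)\Phi'(p)$ has a unique solution $\p$,
and $\p>0$.

\begin{thm}[Kyprianou, Lane and M\"orters]\label{main}
For every $u\in\mathcal U$, as $t\uparrow\infty$,
\[
\frac{\inf_{x\in(0,1)}\xi^x_t-\Phi'(\p)\,t}{\log t}\;\longrightarrow\;
\frac{3}{2(1+\p)}\qquad\text{in $\PP_u$-probability.}
\]
\end{thm}

It is convenient to set $q=1+\p>1$ and $\kappa=\Phi(\p)=q\Phi'(\p)>0$, and to work
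with
\[
V^x_t=q\xi^x_t-\kappa t,\qquad M_t=\inf_{x\in(0,1)}V^x_t,\qquad
\pi(t,y)=\PP(M_t\le y).
\]
Thus $e^{-V^x_t}=e^{\kappa t}|\I^x(t)|^q$. The infimum is attained, because the
lengths of the fragments are summable. Both $V^x_t+\kappa t$ and $M_t+\kappa t$
are non-negative and non-decreasing in $t$.

Let $S_t=q\xi_t-\kappa t$, and define $\Q$ by the density $e^{\kappa t-\p\xi_t}$
with respect to $\PP$ on $\sigma(\xi_s:s\le t)$. We use $\Q$ for expectations as
well. Under $\Q$ the process $\xi$ is a subordinator with exponent
$\Phi(\p+\cdot)-\Phi(\p)$. So $S$ is a L\'evy process with moments of all orders,
and $S_1$ has mean $q\Phi'(\p)-\kappa=0$ and variance
$\sigma^2=-q^2\Phi''(\p)>0$. Given the fragmentation, $\upsilon$ falls in each
fragment with probability equal to its length. This yields the usual many-to-one
formula: for measurable $F\ge0$,
\begin{equation}\label{mt1}
\E\sum_{[x]_t}e^{-V^x_t}F(V^x_s:s\le t)
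=\E\big(e^{\xi_t-S_t}F(S_s:s\le t)\big)=\Q F(S_s:s\le t).
\end{equation}
In particular, $\E\sum_{[x]_t}|\I^x(t)|^q=e^{-\kappa t}$.

The proof uses two lemmas. The first concerns the weighted count
\[
Y_t(L)=\sum_{[x]_t}\frac{e^{-V^x_t}}{A^x_t}\,\ind{V^x_t\le L},
\qquad\text{where}\quad A^x_t=\int_0^te^{-V^x_s}\,ds .
\]
Below, $c$ and $C$ are positive constants that depend only on the law of the
process and may change from line to line.

\begin{lem}\label{mean}
For all $t,L\ge1$ we have $\E Y_t(L)\le CL^2t^{-3/2}$. Moreover, there is $h\ge1$
such that $\E Y_t(h)\ge t^{-3/2}$ for all large $t$.
\end{lem}

\begin{proof}
Let $g(y)=y/(1-e^{-y})$, with $g(0)=1$. By \eqref{mt1} and
Proposition~\ref{cyclic},
\begin{equation}\label{exact}
\E Y_t(L)=\frac1t\,\Q\big(g(S_t)\ind{S_t\le L}\big).
\end{equation}
The function $g$ is increasing, and for $y\ge0$ it satisfies $1\le g(y)\le1+y$ and
$g(-y)=e^{-y}g(y)$. By Proposition~\ref{local}(i), the right-hand side of
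\eqref{exact} is therefore at most
$Ct^{-3/2}\sum_{j=-\infty}^{\lceil L\rceil}g(j)\le CL^2t^{-3/2}$. It is also at
least $t^{-1}\Q(0<S_t\le L)$, so the second claim follows from
Proposition~\ref{local}(ii).
\end{proof}

The second lemma says that raising the level by $z$, and allowing a little more
time, multiplies a small value of $\pi$ by almost $e^z$ or more.

\begin{lem}\label{amp}
For each $\theta\in(0,1)$ there are $a>0$ and $\delta\in(0,1)$ such that, for all
$t\ge0$, $y\in\mathbb R$ and integers $k\ge0$,
\[
\pi(t+ka^2,\,y+ka)\;\ge\;\min\big\{\delta,\;e^{\theta ka}\,\pi(t,y)\big\}.
\]
\end{lem}

\begin{proof}
Let $N$ be the number of fragments at time $a^2$ with $V^x_{a^2}\le a$. It is a
bounded random variable, since the lengths of these fragments are bounded below.
Take $\eta\in(\theta,1)$. By \eqref{mt1},
\[
\E N=\Q\big(e^{S_{a^2}}\ind{S_{a^2}\le a}\big)\ge e^{\eta a}\,\Q(\eta a<S_{a^2}\le a).
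\]
By the central limit theorem \eqref{BE}, the last probability has a positive limit
as $a\to\infty$. So we can fix $a$ with $\E N>e^{\theta a}$. The polynomial
$\varphi(r)=1-\E(1-r)^N$ increases on $[0,1]$, with $\varphi(0)=0$ and
$\varphi'(0)=\E N$. Hence there is $\delta\in(0,1)$ such that
$\varphi(r)\ge\min\{\delta,e^{\theta a}r\}$ for all $r\in[0,1]$. The fragmentation
property at time $a^2$, applied to these $N$ fragments, gives
$\pi(t+a^2,y+a)\ge\varphi(\pi(t,y))$. The claim follows by induction on $k$.
\end{proof}

Theorem~\ref{main} is equivalent to the following two statements, for every
$u\in\mathcal U$ and as $t\uparrow\infty$:
\begin{align}
\PP_u(M_t\le\alpha\log t)&\to0\qquad\text{for all }\alpha\in(0,\tfrac32),\label{lower}\\
\PP_u(M_t>\beta\log t)&\to0\qquad\text{for all }\beta>\tfrac32.\label{upper}
\end{align}
They are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.
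Section~\ref{sec:heur} comments informally on the choice of weight. The two
propositions used in Lemma~\ref{mean} are proved in Section~\ref{sec:app}.

\section{Proof of \eqref{lower}}\label{sec:lower}

We first work under $\PP$. Define
\[
B_t=1+\int_0^te^{-M_s}\,ds,\qquad R_t=\frac{e^{-M_t}}{B_t}.
\]
Every fragment at time $t$ has $A^x_t\le B_t$. So if $M_t\le L$, the term of
$Y_t(L)$ that comes from a largest fragment is at least $R_t$. If $M_t>L$, then
$R_t\le e^{-L}$. In both cases $R_t\le Y_t(L)+e^{-L}$. With $L=2\log t$,
Lemma~\ref{mean} gives
\begin{equation}\label{R}
\E R_t\le C(\log t)^2\,t^{-3/2}\qquad\text{for }t\ge2.
\end{equation}
Now $R$ is the derivative of the absolutely continuous function $\log B$, and
the bound \eqref{R} is integrable. Therefore
\[
\E\log\frac{B_\infty}{B_2}=\int_2^\infty\E R_t\,dt<\infty .
\]
As $B_2\le1+2e^{2\kappa}$, we conclude that $B_\infty<\infty$ almost surely.
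Since $\alpha<3/2$, \eqref{R} also shows that $t^\alpha R_t\to0$ in probability.
Hence $t^\alpha e^{-M_t}\le B_\infty\,t^\alpha R_t\to0$ in probability, which is
\eqref{lower} for $u=(0,1)$.

A general $u$ may have infinitely many fragments $u_i$. By the fragmentation
property and a union bound,
\[
\PP_u(M_t\le\alpha\log t)\le\sum_i\pi_i,\qquad\text{where}\quad
\pi_i=\pi\big(t,\,\alpha\log t+q\log|u_i|\big).
\]
We have just shown that $\varepsilon_t=\sup_{s\ge t}\pi(s,\alpha\log s)$ tends to
zero. Apply Lemma~\ref{amp} with $\theta=1/q$ and
$k=\lfloor (q/a)\log(1/|u_i|)\rfloor$. Then $q\log|u_i|+ka\le0$ and
$e^{\theta ka}\ge e^{-a}/|u_i|$, so
\[
\min\big\{\delta,\;e^{-a}\pi_i/|u_i|\big\}\le\pi(t+ka^2,\alpha\log t)\le\varepsilon_t .
\]
Once $\varepsilon_t<\delta$, this gives $\pi_i\le e^a|u_i|\,\varepsilon_t$ for
every $i$. Thus $\sum_i\pi_i\le e^a\varepsilon_t\to0$. \qed

\section{Proof of \eqref{upper}}\label{sec:upper}

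We estimate the probability that $M_t$ lies below the fixed level $h$ of
Lemma~\ref{mean}, and then raise the level by means of Lemma~\ref{amp}.

\begin{lem}\label{rare}
For all large $t$ we have $\pi(t,h)\ge c\,t^{-3/2}$.
\end{lem}

\begin{proof}
Let $t\ge1$, $Y=Y_t(h)$ and $G^x=e^{-V^x_t}(A^x_t)^{-2}\ind{V^x_t\le h}$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
Y^2\le\sum_{[x]_t}\sum_{[y]_t}G^x\,e^{-V^y_t}.
\end{equation}
Put $n=\lfloor t\rfloor$ and $t_k=kt/n$, so that $1\le t_{k+1}-t_k\le2$. We sort
the pairs in \eqref{CS} by the last $k\in\{0,\dots,n\}$ for which
$\I^x(t_k)=\I^y(t_k)$. The pairs with $k=n$ contribute
$\sum_{[x]_t}G^xe^{-V^x_{t_n}}$. Those with a given $k<n$ contribute
\[
\sum_{(J,K)}\Big(\sum_{[x]_t:J}G^x\Big)\Big(\sum_{[y]_t:K}e^{-V^y_t}\Big),
\]
where $(J,K)$ runs over the ordered pairs of distinct fragments of $U(t_{k+1})$
that lie in a common fragment of $U(t_k)$. Given $\mathcal F_{t_{k+1}}$, the two
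brackets are independent, and by \eqref{mt1} the second has mean
$e^{\kappa t_{k+1}}|K|^q$. For fixed $J$ and $x\in J$, the intervals $K$ are
disjoint subsets of $\I^x(t_k)$. As $q>1$, these means add up to at most
$e^{\kappa t_{k+1}}|\I^x(t_k)|^q\le e^{2\kappa}e^{-V^x_{t_k}}$. It follows that
\begin{equation}\label{second}
\E Y^2\le e^{2\kappa}\;\E\sum_{[x]_t}G^x\sum_{k=0}^ne^{-V^x_{t_k}}.
\end{equation}

The inner sum is a Riemann sum for $A^x_t$. Indeed, $V^x_s+\kappa s$ is
non-decreasing, so $e^{-V^x_{t_k}}\le e^\kappa\int_{t_k-1}^{t_k}e^{-V^x_s}\,ds$
for $k\ge1$. The term $k=0$ equals $1$, which is at most $e^he^{-V^x_{t_n}}$
whenever $G^x\ne0$. So in \eqref{second} we may replace the inner sum by
$(1+e^h)e^\kappa A^x_t$. Since $\sum_{[x]_t}G^xA^x_t=Y$, we obtain
$\E Y^2\le C\,\E Y$. By Lemma~\ref{mean}, for all large $t$,
\[
\pi(t,h)=\PP(Y>0)\ge\frac{(\E Y)^2}{\E Y^2}\ge\frac{\E Y}{C}\ge c\,t^{-3/2}.\qedhere
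\]
\end{proof}

Choose $\theta\in(0,1)$ with $\theta\beta>3/2$, and let $a$ and $\delta$ be given
by Lemma~\ref{amp}. Fix $s,r>0$, and put
\[
k=\big\lfloor(\beta\log t-r-h)/a\big\rfloor,\qquad t'=t-s-ka^2 .
\]
As $t\uparrow\infty$ we have $t'\sim t$, and $e^{\theta ka}$ is of order
$t^{\theta\beta}$. Lemmas~\ref{amp} and~\ref{rare} show that, for all large $t$,
\[
\pi(t-s,\,\beta\log t-r)\ge\pi(t'+ka^2,\,h+ka)
\ge\min\big\{\delta,\;c\,e^{\theta ka}\,t^{-3/2}\big\}=\delta .
\]
Let $N_{s,r}$ be the number of fragments at time $s$ with $V^x_s\le r$. The
fragmentation property at time $s$ now gives
\[
\limsup_{t\uparrow\infty}\PP_u(M_t>\beta\log t)\le\E_u(1-\delta)^{N_{s,r}} .
\]
As $r\uparrow\infty$, the right-hand side tends to $\E_u(1-\delta)^{N_s}$, where
$N_s\le\infty$ is the total number of fragments at time $s$. By conservation of
mass, the largest of them has length at least $|u|/N_s$. Hence
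\[
\E_u\big[(|u|/N_s)^q\big]\le\E_u\sum_{[x]_s}|\I^x(s)|^q
=e^{-\kappa s}\sum_i|u_i|^q\le e^{-\kappa s}.
\]
So $N_s\to\infty$ in probability, and $\E_u(1-\delta)^{N_s}\to0$ as
$s\uparrow\infty$. This proves \eqref{upper}, and with it Theorem~\ref{main}. \qed

\section{Heuristics}\label{sec:heur}

The remarks in this section are informal and are not used in the proof.

Formula \eqref{exact} displays the exponent as $\frac32=1+\frac12$. The factor
$t^{-1/2}$ is the chance that $S_t$ is of order one. The factor $t^{-1}$ reflects
the fact that a bridge of length $t$ looks the same from each of its points, and
only the points near its minimum see an exponential functional of order one. The
weight $1/A^x_t$ thus acts as a soft barrier at zero, and its cost is known
exactly.

The same weight serves for both bounds because $A^x_t$ has two meanings. On the
one hand, it is dominated by $B_t$, which does not depend on $x$ and turns out to
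stay bounded. So the weight never penalises a largest fragment by more than a
fixed random factor. On the other hand, up to a constant, $A^x_t$ bounds the
expected total weight $\sum e^{-V^y_t}$ of the relatives of $x$. Dividing by it
cancels the clustering that makes the unweighted second moment too large.

\section{Appendix on L\'evy Processes}\label{sec:app}

Let $S$ be the L\'evy process of Section~\ref{sec:prelim} under $\Q$, and put
$A_t=\int_0^te^{-S_s}\,ds$. The first proposition holds for every real L\'evy
process; see~\cite{DMY,CHY} for its origin.

\begin{prop}\label{cyclic}
For $t>0$ and measurable $f\ge0$,
\[
\Q\Big(\frac{f(S_t)}{A_t}\Big)=\frac1t\,\Q\big(f(S_t)\,g(S_t)\big),
\qquad\text{where}\quad
g(y)=\int_0^1\frac{dv}{1-(1-e^{-y})v}=\frac{y}{1-e^{-y}}.
\]
\end{prop}

\begin{proof}
Fix $r\in[0,t]$ and swap the parts of the path before and after time $r$. That
is, let $S'_s=S_{r+s}-S_r$ for $s\le t-r$, and $S'_s=S_t-S_r+S_{s-t+r}$ for
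$t-r\le s\le t$. As the increments are stationary and independent, $S'$ has the
same law as $S$ on $[0,t]$. Moreover $S'_t=S_t$, and
\[
\int_0^te^{-S'_s}\,ds=e^{S_r}(A_t-A_r)+e^{S_r-S_t}A_r .
\]
Therefore
\[
\Q\Big(\frac{f(S_t)}{A_t}\Big)
=\Q\Big(f(S_t)\,\frac{e^{-S_r}}{A_t-(1-e^{-S_t})A_r}\Big).
\]
Integrate over $r\in[0,t]$, and substitute $v=A_r/A_t$ inside the expectation.
\end{proof}

\begin{prop}\label{local}
\textup{(i)} For all $t\ge1$ and $y\in\mathbb R$, we have
$\Q(y<S_t\le y+1)\le Ct^{-1/2}$.

\noindent\textup{(ii)} There is $h\ge1$ such that $\Q(0<S_t\le h)\ge t^{-1/2}$
for all large $t$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the standard normal distribution function. The Berry--Esseen
inequality \cite[Section XVI.5]{Fel} concerns a sum of $n$ independent copies of a
centred variable with variance $\tau^2>0$ and third absolute moment $\rho$. It
states that the distribution function of the standardised sum differs from
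$\mathcal N$ by at most $3\rho/(\tau^3\sqrt n)$. For $t\ge1$, the variable $S_t$ is
a sum of $n=\lfloor t\rfloor\ge t/2$ independent copies of $S_{t/n}$. Here
$\tau\ge\sigma$, and $\rho\le\Q|S_2|^3$ because $|S|^3$ is a submartingale. So
there is a constant $b$ with
\begin{equation}\label{BE}
\sup_{y\in\mathbb R}\Big|\Q(S_t\le y)-\mathcal N\Big(\frac{y}{\sigma\sqrt t}\Big)\Big|
\le\frac b{\sqrt t}\qquad\text{for all }t\ge1 .
\end{equation}
This gives (i), as $\mathcal N$ is Lipschitz. It also gives
$\liminf_{t\uparrow\infty}\sqrt t\,\Q(0<S_t\le h)\ge h/(\sigma\sqrt{2\pi})-2b$,
which exceeds $1$ when $h$ is large.
\end{proof}

\end{document}
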